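\documentclass{amsart}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\widetilde G}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Instantaneous coalescence by first moments]
{Instantaneous coalescence of non-Brownian \\ particles by first moments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arratia showed that coalescing Brownian motions started from all the points
of a closed subset of the line occupy a locally finite set at every positive
time, and a finite set if the initial set is compact.  Evans, Morris and Sen
proved the same for Brownian motions on the Sierpinski gasket and for stable
processes of index greater than one, and gave a general criterion on compact
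spaces.  We obtain all of these results, together with continuity at time
zero, from two short estimates of expectations.  One counts the surviving
particles that have stayed in a given ball.  The other, a consequence of the
first, counts the particles that travel a given distance before they are
absorbed.  The argument uses neither symmetry, scaling nor translation
invariance, and so it also gives a general criterion on non-compact spaces.
\end{abstract}

\maketitle

\section{Introduction}

Start a Brownian particle at every point of the real line, and let the
particles move independently except that they merge when they meet.  Arratia
\cite{Arr} constructed this system and showed that it is locally finite at
all positive times.  His proof rests on the fact that continuous paths in the
line cannot change their order without meeting.

Evans, Morris and Sen \cite{EMS} showed that the phenomenon persists when no
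such order is available.  For Brownian motion on the finite and infinite
Sierpinski gaskets, and for stable processes of index $\alpha>1$ on the circle
and line, they proved that a compact initial set instantly becomes finite,
that the set-valued process is then continuous at time zero, and that an
arbitrary closed initial set instantly becomes locally finite
\cite[Theorems 5.1--5.3 and 6.1--6.3]{EMS}.  They also gave sufficient
conditions for instantaneous coalescence on a general compact space
\cite[Section 1 and Theorem 3.1]{EMS}, and they asked for a method of
comparable generality on non-compact spaces.  We give one short proof of all
these theorems, and it supplies such a method.

The difficulty on a non-compact space is that the pigeonhole principle produces
close pairs of particles only as long as the particles have not dispersed.  In
\cite{EMS} the number of particles and their dispersal are controlled together,
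with high probability, along a sequence of stopping times.  We control them
one after the other, in expectation and at deterministic times.

Here is a sketch.  Suppose that the space has dimension $d$ and that a particle
needs time $r^\alpha$ to travel a distance $r$, and put $\theta=d/\alpha$.  Let
$u(t)$ be the expected number of particles that survive to time $t$ without
having left a ball of radius $R$.  Pairing off neighbors gives, for some $p>0$,
\[
u(s+h)\le (1-p/2)\,u(s)+CR^dh^{-\theta},
\]
and this forces $u(t)\le CR^dt^{-\theta}$.  A single particle moves a distance
$\delta$ in time $t$ with probability at most $Ct\delta^{-\alpha}$.  If
$\alpha>d$, then $u$ is integrable at zero, and summing over dyadic time
intervals shows that on average only $CR^d\delta^{-\alpha}t^{1-\theta}$
particles from the ball move a distance $\delta$ before being absorbed and
before time $t$.  This quantity is finite, which gives instantaneous
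coalescence.  It vanishes as $t\downarrow0$, which gives continuity at time
zero.  It is summable over dyadic $R$ when $\delta=R/4$, which gives local
finiteness.

Several of the ingredients have been used before.  The use of many disjoint
close pairs is taken from \cite{EMS}, where displacements are also summed over
geometric scales and distant starting points are grouped by their distance
from the origin.  Bounding the expected loss of particles box by box in terms
of a two-particle meeting probability goes back to Bramson and Griffeath
\cite{BG}.  Mountford, Ravishankar and Valle \cite[Proposition 1]{MRV} noted
that the method of \cite{BG} gives the density bound $Ct^{-1/\alpha}$ for
coalescing stable processes started from a lattice in the line.  Discarding the
particles that leave a bounded region is a feature of the ``uniform coming down
from infinity'' that Berestycki, Garban and Sen \cite{BGS} established for
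random walks on the line and the gasket.  Our contribution is the short proof of
the confined bound on a general space (Lemma~\ref{l:count}), and the
observation that this bound by itself controls the particles that escape
(Lemma~\ref{l:escape}).

As a result we have no need for the coupling with marked particles, the large
deviation bound or the induction over stopping times in \cite{EMS}, nor even
for the Markov property of the coalescing system or its invariance under
relabeling.  A standard comparison of occupation times replaces the three
separate collision estimates of that paper, including the analysis of killed
Brownian motion on the gasket.  No result of \cite{EMS} is used.  Apart from
the basic theory of Feller processes, the only inputs are the classical
one-particle facts stated in Section~\ref{S:examples}.

\section{Countable systems of coalescing particles}
\label{S:countable}

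\subsection{Living particles}

Let $(E,\rho)$ be a metric space whose closed balls $B(x,r)$ are compact.  Fix
$o\in E$ and write $B_R:=B(o,R)$.  Let $X$ be a Feller process on $E$ with
c\`adl\`ag paths and infinite lifetime.

Fix an arbitrary sequence $x_1,x_2,\ldots$ in $E$, and let
$\xi_1,\xi_2,\ldots$ be independent copies of $X$ with $\xi_i(0)=x_i$.  The
coalescing paths are defined as in \cite{Arr,EMS}.  Put $\zeta_1:=\xi_1$ and
$\tau_1:=\infty$, and for $i>1$ put
\[
\tau_i:=\inf\{t\ge0:\xi_i(t)=\zeta_j(t)\text{ for some }j<i\}.
\]
By right-continuity the infimum is attained when it is finite.  The path
$\zeta_i$ agrees with $\xi_i$ before $\tau_i$.  From $\tau_i$ onwards it agrees
with $\zeta_j$, where $j<i$ is the least index for which
$\zeta_j(\tau_i)=\xi_i(\tau_i)$.  The \emph{set-valued coalescing process} is
\[
\Xi_t:=\text{the closure of }\{\zeta_i(t):i\ge1\}.
\]
To start it from a nonempty closed set, take $(x_i)$ to be dense in that set.
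Our results hold for every choice of the sequence.

Say that particle $i$ is \emph{alive} at time $t$ if $t<\tau_i$.  Whether this
is so depends only on $\xi_1,\ldots,\xi_i$ up to time $t$.  By induction on
$i$,
\begin{equation}\label{e:alive}
\{\zeta_i(t):i\ge1\}=\{\xi_i(t):i\text{ is alive at time }t\}.
\end{equation}
Moreover,
\begin{equation}\label{e:meet}
\text{if $i<j$ and $\xi_i(t)=\xi_j(t)$, then $i$ and $j$ are not both alive
at time $t$.}
\end{equation}
Indeed, if $i$ is alive, then $\zeta_i(t)=\xi_i(t)=\xi_j(t)$, and so
$\tau_j\le t$.

\subsection{Hypotheses}

Fix $d,\alpha>0$ and put $\theta:=d/\alpha$.  Throughout, $X'$ and $X''$ are
independent copies of $X$.  We consider a covering condition, a hitting
condition and a maximal inequality.

\begin{itemize}
\item[(C)] For $R\ge1$ and $0<\eps\le1$, the ball $B_R$ can be covered by at
most $C(R/\eps)^d$ sets of diameter at most $\eps$.
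\item[(H)] There are $b,p\in(0,1]$ such that, whenever $0<t\le1$ and
$\rho(x',x'')\le bt^{1/\alpha}$,
\[
\prob^{x',x''}\{X'_s=X''_s\text{ for some }s\in[0,t]\}\ge p.
\]
\item[(M)] For $x\in E$, $0<t\le1$ and $\delta>0$,
\[
\prob^x\Big\{\sup_{s\le t}\rho(X_s,x)\ge\delta\Big\}\le Ct\delta^{-\alpha}.
\]
\end{itemize}

We fix an arbitrary integer time horizon $T\ge1$.  The letters $c$ and $C$
denote positive finite constants that may change from line to line.  They
depend only on $T$ and the constants in the hypotheses, and never on the
sequence $(x_i)$.  Note that (M) extends to $0<t\le T$: cut $[0,t]$ into $T$
equal pieces and apply (M) to each piece with $\delta/T$ in place of $\delta$.

\section{Coalescence on compact spaces}
\label{S:compact}

\begin{theorem}[Instantaneous coalescence]\label{t:compact}
Suppose that $E$ is compact and that \textup{(C)} and \textup{(H)} hold.  With
probability one, $\#\Xi_t<\infty$ for every $t>0$.
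\end{theorem}

This contains the criterion in \cite[Section 1]{EMS}.  That criterion assumes
(H), and also that any set of more than $n$ points has two points within
distance $Cn^{-\kappa}$, where $\kappa\alpha>1$.  A maximal set of points at
mutual distances greater than $Cn^{-\kappa}$ then has at most $n$ elements, so
(C) holds with $d=1/\kappa$.  The restriction $\kappa\alpha>1$ is not needed
here.

The theorem follows from the next lemma, in which $E$ need not be compact.
Put
\[
N_R(t):=\#\{i:\text{$i$ is alive at time $t$ and $\xi_i(s)\in B_R$ for all
$s\le t$}\}.
\]
The set being counted decreases as $t$ increases.

\begin{lemma}[Particles that stay]\label{l:count}
Under \textup{(C)} and \textup{(H)},
\[
\E[N_R(t)]\le CR^dt^{-\theta},\qquad R\ge1,\ 0<t\le T.
\]
\end{lemma}

\begin{proof}
By monotonicity it is enough to treat $t\le1$.  Fix $n$, let $N(t)$ be the
number of indices $i\le n$ counted by $N_R(t)$, and put $u(t):=\E[N(t)]$.

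Let $s\ge0$ and $0<h\le1$.  By (C) we can partition $B_R$ into
$m\le CR^dh^{-\theta}$ Borel cells of diameter at most $bh^{1/\alpha}$.
Condition on $\xi_1,\ldots,\xi_n$ up to time $s$.  Within each cell, pair off
the particles counted by $N(s)$ in the order of their indices.  At most one
particle per cell is left over, so there are at least $(N(s)-m)/2$ disjoint
pairs.  By (H) and the Markov property, the free paths $\xi_i,\xi_j$ of any one
pair meet during $[s,s+h]$ with conditional probability at least $p$.  If they
do, then by \eqref{e:meet} at least one of $i,j$ is not counted by $N(s+h)$,
whatever the other particles have done.  Hence
$u(s+h)\le u(s)-p(u(s)-m)/2$, and so
\begin{equation}\label{e:recursion}
u(s+h)\le(1-p/2)\,u(s)+CR^dh^{-\theta}.
\end{equation}

Choose $\lambda\in(0,1)$ so small that
$\gamma:=(1-p/2)(1-\lambda)^{-\theta}<1$, and let
$A:=\sup_{0<t\le1}t^\theta u(t)$.  Take $s=(1-\lambda)t$ and $h=\lambda t$ in
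\eqref{e:recursion}, multiply by $t^\theta$, and take the supremum over $t$ to
get
\[
A\le\gamma A+CR^d\lambda^{-\theta}.
\]
Since $A\le n<\infty$, it follows that
$A\le CR^d\lambda^{-\theta}/(1-\gamma)$.  This bound does not involve $n$, and
monotone convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compact}]
Choose $R\ge1$ with $B_R=E$.  Then $N_R(t)$ is the number of living particles.
It is non-increasing in $t$, and it is almost surely finite at each of the
times $1/k$, $k\ge1$.  Now use \eqref{e:alive}.
\end{proof}

\section{Coalescence on general spaces}
\label{S:general}

In this section we assume that (C), (H) and (M) hold and that $\alpha>d$, so
that $\theta<1$.  The space may or may not be compact.  The three theorems
below will follow from one further estimate.

\begin{theorem}[Instantaneous coalescence]\label{t:finite}
Suppose that $\Xi_0$ is compact.  With probability one, $\#\Xi_t<\infty$ for
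every $t>0$.
\end{theorem}

\begin{theorem}[Continuity at time zero]\label{t:continuity}
Suppose that $\Xi_0$ is compact.  With probability one, $\Xi_t\to\Xi_0$ in the
Hausdorff metric as $t\downarrow0$.
\end{theorem}

\begin{theorem}[Instantaneous local finiteness]\label{t:local}
Let $\Xi_0$ be arbitrary.  With probability one, $\#(\Xi_t\cap B_R)<\infty$ for
every $t>0$ and $R\ge1$.  Moreover,
$\E[\#(\Xi_t\cap B_R)]\le CR^dt^{-d/\alpha}$ for $0<t\le T$.
\end{theorem}

We count the particles that start in $B_R$ and, while still alive, move more
than $\delta$ by time $t$:
\[
M(R,\delta,t):=\#\{i:x_i\in B_R\text{ and }\rho(\xi_i(s),x_i)>\delta
\text{ for some $s\le t$ with $s<\tau_i$}\}.
\]

\begin{lemma}[Particles that travel]\label{l:escape}
For $R\ge1$, $0<\delta\le R$ and $0<t\le T$,
\[
\E[M(R,\delta,t)]\le CR^d\delta^{-\alpha}t^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Put $t_k:=2^{-k}t$ for $k\ge0$.  For $k\ge1$ put
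\[
\delta_k:=\frac{\delta}{k(k+1)},\qquad
D_{i,k}:=\sup_{t_k\le s\le t_{k-1}}\rho(\xi_i(s),\xi_i(t_k)).
\]
Suppose that $i$ is counted by $M(R,\delta,t)$, and let
$\sigma:=\inf\{s:\rho(\xi_i(s),x_i)>\delta\}$.  Then $\sigma<\tau_i$ and
$0<\sigma\le t$, so $t_\ell<\sigma\le t_{\ell-1}$ for some $\ell\ge1$.  By
right-continuity at $\sigma$ and at $0$, and the triangle inequality,
\[
\sum_{k\ge1}\delta_k=\delta\le\rho(\xi_i(\sigma),x_i)
\le\sum_{k\ge\ell}D_{i,k}.
\]
Thus $D_{i,k}\ge\delta_k$ for some $k\ge\ell$.  For this $k$ we have
$t_k<\sigma$, so at time $t_k$ particle $i$ is alive and has never left
$B_{2R}$.  Therefore
\[
M(R,\delta,t)\le\sum_{k\ge1}
\#\{i:\text{$i$ is counted by $N_{2R}(t_k)$ and $D_{i,k}\ge\delta_k$}\}.
\]
The interval $[t_k,t_{k-1}]$ has length $t_k$.  By the Markov property of the
free paths at time $t_k$, (M) and Lemma~\ref{l:count},
\[
\begin{split}
\E[M(R,\delta,t)]
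&\le\sum_{k\ge1}\E[N_{2R}(t_k)]\,Ct_k\delta_k^{-\alpha}\\
&\le CR^d\delta^{-\alpha}t^{1-\theta}
\sum_{k\ge1}2^{-k(1-\theta)}\big(k(k+1)\big)^\alpha .
\end{split}
\]
The series converges because $\theta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Choose $R\ge1$ with $\Xi_0\subseteq B_R$.  The number of particles alive at
time $t\in(0,1]$ is at most $N_{2R}(t)+M(R,R,t)$, which has finite mean.  As the
number of living particles is non-increasing in time, the theorem follows from
\eqref{e:alive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:continuity}]
Choose $R\ge1$ with $\Xi_0\subseteq B_R$, and fix $0<\delta\le1$.  The count
$M(R,\delta,t)$ decreases as $t\downarrow0$ and its mean tends to zero.  Almost
surely it is therefore zero for all small $t$, and for such $t$ every point of
$\Xi_t$ is within $\delta$ of $\Xi_0$.

In the other direction, choose $n$ such that every point of $\Xi_0$ is within
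$\delta/2$ of $\{x_1,\ldots,x_n\}$.  The paths $\zeta_1,\ldots,\zeta_n$ are
right-continuous and start at these points.  Hence, for all small $t$, every
point of $\Xi_0$ is within $\delta$ of $\Xi_t$.  Now let $\delta\downarrow0$
along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Fix $R\ge1$ and $0<t\le T$, and consider a particle that is alive and in $B_R$
at a time $s\in[t,T]$.  If it started in $B_{2R}$, then either it has stayed in
$B_{4R}$ and is counted by $N_{4R}(t)$, or it is counted by $M(2R,R/2,T)$.
Otherwise it started in $B_{2^{k+1}R}\setminus B_{2^kR}$ for some $k\ge1$, and
it has moved more than $2^kR-R\ge2^{k-1}R$.  Thus, simultaneously for all
$s\in[t,T]$, the number of living particles in $B_R$ at time $s$ is at most
\[
N_{4R}(t)+\sum_{k\ge0}M(2^{k+1}R,\,2^{k-1}R,\,T).
\]
By Lemmas~\ref{l:count} and~\ref{l:escape}, and because $\alpha>d$, the mean of
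this random variable is at most
\[
CR^dt^{-\theta}+C\sum_{k\ge0}(2^kR)^{d-\alpha}\le CR^dt^{-\theta}.
\]
Let $R$, $T$ and $1/t$ range over the positive integers.  Almost surely, at
every positive time the set in \eqref{e:alive} has finitely many points in each
ball.  Such a set is closed, so taking its closure adds nothing, and both
assertions follow.
\end{proof}

\section{Processes with transition density bounds}
\label{S:density}

\begin{theorem}\label{t:density}
Let $0<d<\alpha$.  Suppose that $\mu$ is a Borel measure on $E$ such that, for
all $x\in E$,
\begin{equation}\label{e:volume}
\mu(B(x,r))\le Cr^d\quad(r>0),\qquad\mu(B(x,r))\ge cr^d\quad(0<r\le1).
\end{equation}
Suppose that $X$ has transition densities $q_t(x,y)$ with respect to $\mu$ that
satisfy, for $0<t\le1$,
\begin{align}
q_t(x,y)&\le C\min\{t^{-\theta},\,t\rho(x,y)^{-d-\alpha}\}
&&\text{for all }x,y,\label{e:upper}\\
q_t(x,y)&\ge ct^{-\theta}
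&&\text{if }\rho(x,y)\le t^{1/\alpha}.\label{e:lower}
\end{align}
Then \textup{(C)}, \textup{(H)} and \textup{(M)} hold, and hence so do the
conclusions of Theorems~\ref{t:finite}, \ref{t:continuity} and~\ref{t:local}.
\end{theorem}

Theorem 3.1 of \cite{EMS} is a special case.  There $E$ is compact, $\mu$ is a
probability measure (so that the upper bound in \eqref{e:volume} is automatic
for large $r$), the densities are symmetric and continuous, and
\eqref{e:upper} has a matching lower bound for all $x,y$.

\begin{proof}
\emph{Covering.}  If some points of $B_R$ are at mutual distances greater than
$\eps/2$, then the balls of radius $\eps/4$ around them are disjoint subsets of
$B_{2R}$.  By \eqref{e:volume} there are at most $C(R/\eps)^d$ such points.  The
balls of radius $\eps/2$ around a maximal collection of this kind cover $B_R$.
This proves (C).

\emph{Maximal inequality.}  Summing \eqref{e:upper} over dyadic annuli gives,
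for $x\in E$ and $s\le t\le1$,
\begin{equation}\label{e:tail}
\prob^x\{\rho(X_s,x)\ge\delta\}
\le C\sum_{k\ge0}s(2^k\delta)^{-d-\alpha}(2^{k+1}\delta)^d
\le Ct\delta^{-\alpha}.
\end{equation}
Let $\sigma:=\inf\{s:\rho(X_s,x)>\delta/2\}$.  On the event in (M) we have
$\sigma\le t$ and $\rho(X_\sigma,x)\ge\delta/2$, so $X_t$ is at distance at
least $\delta/4$ either from $x$ or from $X_\sigma$.  By \eqref{e:tail} and the
strong Markov property at $\sigma$, each alternative has probability at most
$Ct\delta^{-\alpha}$.  This proves (M).

\emph{Hitting.}  Let $b:=2^{-1/\alpha}/3$.  Fix $0<t\le1$, put
$r:=bt^{1/\alpha}$, and suppose that $\rho(x',x'')\le r$.  For $0<\eps\le r$
define
\[
W:=\int_0^t\mathbf 1\{\rho(X'_s,X''_s)\le\eps\}\,ds,\qquad
S_\eps:=\inf\{s\ge0:\rho(X'_s,X''_s)\le\eps\}.
\]
Whatever the starting points, conditioning on $X'_s$ and using \eqref{e:volume}
and \eqref{e:upper} shows that the integrand has mean at most
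$Cs^{-\theta}\eps^d$.  Hence $W$ has mean at most $Ct^{1-\theta}\eps^d$.  The
integrand vanishes before $S_\eps$, so the strong Markov property gives
\[
\E^{x',x''}[W]\le\prob^{x',x''}\{S_\eps\le t\}\;Ct^{1-\theta}\eps^d.
\]
On the other hand, if $s\in[t/2,t]$, $y\in B(x',r)$ and $z\in B(y,\eps)$, then
$\rho(x',y)$ and $\rho(x'',z)$ are both at most $3r\le s^{1/\alpha}$.  By
\eqref{e:lower} and \eqref{e:volume},
\[
\begin{split}
\E^{x',x''}[W]
&\ge\int_{t/2}^t\int_{B(x',r)}\int_{B(y,\eps)}
q_s(x',y)\,q_s(x'',z)\,\mu(dz)\,\mu(dy)\,ds\\
&\ge ct^{1-2\theta}r^d\eps^d\ge ct^{1-\theta}\eps^d.
\end{split}
\]
Comparing the two bounds, we get $\prob^{x',x''}\{S_\eps\le t\}\ge p$ for a
constant $p>0$ that does not depend on $\eps$, $t$, $x'$ or $x''$.

The stopping times $S_{1/n}$ increase to a limit $S$, and
$\prob^{x',x''}\{S\le t\}\ge p$.  The pair $(X',X'')$ is a Feller process, and so
it is quasi-left-continuous \cite[Theorem I.9.4]{BlG}: almost surely on
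$\{S\le t\}$, its position at time $S_{1/n}$ converges to its position at time
$S$.  By right-continuity its coordinates are within $1/n$ of each other at time
$S_{1/n}$.  Hence $X'_S=X''_S$ almost surely on $\{S\le t\}$, which proves (H).
\end{proof}

\begin{remark}
In \cite{EMS} the law of $\Xi$ is shown to depend only on $\Xi_0$ under the
assumption that nearby particles meet quickly with probability close to one
\cite[Assumption 2.4]{EMS}.  We have not needed this assumption, but it follows
from (H) and (M).  Let $S$ be the first meeting time of $X'$ and $X''$, fix
$x\in E$, and for $t>0$ put
\[
a(t):=\limsup_{(x',x'')\to(x,x)}\prob^{x',x''}\{S>t\}.
\]
With $h:=(\rho(x',x'')/b)^\alpha$, we have $\prob^{x',x''}\{S>h\}\le1-p$ by (H),
and $(X'_h,X''_h)\to(x,x)$ in probability by (M).  The Markov property at time
$h$ gives $a(t)\le(1-p)a(t/2)$.  Iterating shows that $a(t)=0$.
\end{remark}

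\section{Brownian particles on the gasket and stable particles}
\label{S:examples}

The following result comprises Theorems 5.1--5.3 and 6.1--6.3 of
\cite{EMS}.\footnote{In \cite[Theorem 6.3]{EMS}, ``$t\ge0$'' should read
``$t>0$'', since $\Xi_0$ need not be locally finite.}

\begin{theorem}\label{t:examples}
Let $X$ be Brownian motion on the finite or infinite Sierpinski gasket, or a
strictly stable process of index $\alpha\in(1,2]$, not necessarily symmetric, on
the line or the circle.  Let $\Xi_0$ be any nonempty closed set.  With
probability one, $\Xi_t$ is locally finite for every $t>0$.  If $\Xi_0$ is
compact, then with probability one $\Xi_t$ is finite for every $t>0$ and
converges to $\Xi_0$ in the Hausdorff metric as $t\downarrow0$.
\end{theorem}

To prove it, we check the hypotheses of Theorem~\ref{t:density} in each case.

\subsection{The finite and infinite gaskets}

Let $G$ be the Sierpinski gasket with corners $(0,0)$, $(1,0)$ and
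$(1/2,\sqrt3/2)$, and let $\G:=\bigcup_{n\ge0}2^nG$.  Take $E$ to be $G$ or $\G$
with the Euclidean metric, and put
\[
d:=\frac{\log3}{\log2}<\alpha:=\frac{\log5}{\log2}.
\]
The $d$-dimensional Hausdorff measure $\mu$ on $E$ satisfies \eqref{e:volume}.
Brownian motion on $E$ is a Feller diffusion whose transition densities with
respect to $\mu$ obey
\begin{equation}\label{e:subgaussian}
c_1t^{-\theta}\exp\big(-c_2v^{\alpha/(\alpha-1)}\big)\le q_t(x,y)\le
c_3t^{-\theta}\exp\big(-c_4v^{\alpha/(\alpha-1)}\big)
\end{equation}
for $0<t\le1$, where $v:=|x-y|\,t^{-1/\alpha}$ and $c_1,\ldots,c_4$ are positive
constants.  See \cite[Theorem 1.5]{BP} for the infinite gasket and
\cite[Section 8]{Bar} for the finite one.\footnote{The state space in \cite{BP}
is the union of $\G$ and its mirror image in the vertical axis.  The densities on
$\G$ are obtained by adding those at $y$ and at its mirror image $\bar y$.  This
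preserves \eqref{e:subgaussian}, because $|x-\bar y|\ge|x-y|$.}
The lower bound with $v\le1$ is \eqref{e:lower}.  The upper bound implies
\eqref{e:upper}, because its exponential factor is at most
$C\min\{1,v^{-d-\alpha}\}$.

\subsection{Stable processes on the line and the circle}

Take $d=1$ and let $\mu$ be Lebesgue measure, so that \eqref{e:volume} is clear.
A strictly stable process of index $\alpha\in(1,2]$ on $\real$ is a Feller
process with transition densities
\[
q_t(x,y)=t^{-1/\alpha}f\big((y-x)t^{-1/\alpha}\big).
\]
For every value of the skewness parameter, $f$ is continuous and strictly
positive on $\real$, and $f(v)\le C\min\{1,|v|^{-1-\alpha}\}$; see
\cite[Chapter 2]{Zol}.  This gives \eqref{e:upper} and \eqref{e:lower}.

The stable process on the circle $\real/\mathbb Z$ is the image of the one on the
line, and its transition densities are $\sum_{n\in\mathbb Z}q_t(x,y+n)$.  Choose
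representatives with $|x-y|=\rho(x,y)\le1/2$, where $\rho$ is arc length.  The term
$n=0$ satisfies \eqref{e:upper} and \eqref{e:lower}.  The other terms are
nonnegative, and their sum is at most
\[
Ct\sum_{n\ge1}(n-1/2)^{-1-\alpha}\le Ct
\le C\min\{t^{-1/\alpha},\,t\rho(x,y)^{-1-\alpha}\},\qquad0<t\le1.
\]
Hence \eqref{e:upper} and \eqref{e:lower} hold on the circle as well.  This
completes the proof of Theorem~\ref{t:examples}. \qed

\end{document}
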